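\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\triangle}

\begin{document}

\title{\textbf{Scalar Lagrangian multiforms of the Darboux system\\ and the KP hierarchy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xue, Ferapontov and Pavlov found scalar Lagrangians for the continuous, differential-difference and discrete Darboux systems in three variables. They extended the continuous one to a Lagrangian multiform and asked for its discrete part. We construct a scalar Lagrangian 3-form for any number of continuous and discrete variables, with all coefficients given by one formula. For generic positive rotation coefficients, its multiform Euler-Lagrange equations are equivalent to the Darboux system, and its exterior derivative has a double zero on solutions.

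The construction also gives an explicit Lagrangian 3-form for the whole KP hierarchy in terms of the single field $\ln\tau$. Its coefficients are polynomials in the second and third derivatives of $\ln\tau$, although non-local terms had been expected in such a formulation. The same holds for the dispersionless KP hierarchy, with second derivatives only.
\end{abstract}

\section{Introduction and summary of the main results}

Consider variables $x^1,\dots,x^n$ with steps $h_i\geq 0$, and let $T_i$ be the shift of $x^i$ by $h_i$. Put $\tr_i=(T_i-1)/h_i$ if $h_i>0$, put $\tr_i=\partial_i$ if $h_i=0$, and write $\tr_J=\prod_{i\in J}\tr_i$. The linear problem $\tr_iH_j=\beta_{ij}H_i$ is compatible when the rotation coefficients solve the Darboux system \cite{Darboux, BK},
\begin{equation}\label{Dar}
\tr_k\beta_{ij}=\beta_{ik}\,T_i\beta_{kj},\qquad i,j,k \ \text{distinct}.
\end{equation}
Its potential $u=-\ln\tau$ is defined by
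\begin{equation}\label{pot}
\beta_{ij}\beta_{ji}=\gamma_{ij},\qquad
\gamma_{ij}:=\frac{\tr_i\tau\,\tr_j\tau-\tau\,\tr_{ij}\tau}{T_i\tau\; T_j\tau}.
\end{equation}
For $(h_i,h_j)=(0,0)$, $(0,1)$ and $(1,1)$, the function $\gamma_{ij}$ equals $u_{ij}$, $\tr_ju_i$ and $1-e^{-\tr_{ij}u}$, respectively.

Xue, Ferapontov and Pavlov \cite{XFP1} showed that for $n=3$ the potential satisfies a single Euler-Lagrange equation. They computed four densities, one for each number of discrete variables; see also \cite{XFP2}. When all variables are continuous, they assembled the densities into a Lagrangian multiform in the sense of \cite{LN}. The discrete part of this multiform was left as an open problem.

Related multiforms are known for the continuous Darboux system in terms of $\beta_{ij}$ \cite{N1}, for the lattice and semi-discrete potential KP equations \cite{N2}, and for Hirota's bilinear equation \cite{LNQ, BPS}. Dilogarithmic actions for circular lattices and the discrete three-wave system on $\mathbb Z^3$ arise in the quasi-classical limit of solutions of the tetrahedron equation \cite{BMS, Ser}.

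Our first result solves the problem posed in \cite{XFP1}. The products $m_{ijk}=\beta_{ij}\beta_{jk}\beta_{ki}$ and $m_{jik}$ are the roots of a quadratic equation whose coefficients depend on $u$ alone, see (\ref{quad}). Regarding them as functions of $u$, set
\begin{equation}\label{thka}
\theta_{ijk}=\frac12\ln\frac{m_{ijk}}{m_{jik}},\qquad
\kappa_{ij}^k=\frac1{2h_k}\ln\frac{\gamma_{ij}+h_km_{jik}}{\gamma_{ij}+h_km_{ijk}},
\end{equation}
with the limit understood if $h_k=0$. Introduce auxiliary variables $y_i$ with the same steps, and let $[f]_{ijk}$ denote $\tr_{ijk}f$ taken in the variables $y$ at $y=0$. Our density is
\begin{equation}\label{F}
F_{ijk}=\big[G(\theta_{ijk}+y_i\kappa_{jk}^i+y_j\kappa_{ki}^j+y_k\kappa_{ij}^k)\big]_{ijk},
\qquad G(s)=-\int_0^s r\coth r\,dr .
\end{equation}
The function $G$ is odd and real analytic on $\mathbb R$. Hence the $F_{ijk}$ are skew-symmetric and define a 3-form $\Omega$, whose exterior derivative has coefficients
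$$
\omega_{ijkl}=\tr_iF_{jkl}-\tr_jF_{ikl}+\tr_kF_{ijl}-\tr_lF_{ijk}.
$$
The multiform Euler-Lagrange equations are $\delta d\Omega=0$ \cite{SNC2, SV}. They require each $\omega_{ijkl}$ to be stationary with respect to the sixteen quantities $\tr_Ju$, $J\subset\{i,j,k,l\}$. On a lattice these are the corner equations of \cite{BPS}.

We work with \emph{regular} potentials, defined in Section \ref{s:minors}. On solutions, regularity means $\beta_{ij}>0$, as in the real parametrisation of \cite{XFP1}, together with $m_{ijk}\neq m_{jik}$.

\begin{theorem}\label{T1}
Let $n\geq4$ and let the steps $h_i\geq0$ be arbitrary.

(a) A regular potential satisfies $\delta d\Omega=0$ if and only if it comes from a positive solution of the Darboux system.

(b) For each quadruple of indices, the equations $\delta\omega_{ijkl}=0$ define a smooth submanifold of codimension two in the space of regular values of the $\tr_Ju$. On it, the quantities $\tr_J\tau/\tau$ are the principal minors of a $4\times4$ matrix.

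(c) On this submanifold $\omega_{ijkl}=0$, and the Hessian of $\omega_{ijkl}$ has rank exactly two.
\end{theorem}

When all steps vanish, $\Omega$ is the 3-form of \cite{XFP1}, where its Euler-Lagrange equations and closure were obtained.

Our second result concerns the KP hierarchy in its usual times $t_1,t_2,\dots$. Sleigh, Nijhoff and Caudrelier \cite{SNC1} found a scalar multiform for $t_1,\dots,t_4$ and expected non-local terms for the higher flows. Their multiform for the complete hierarchy \cite{SNC2} uses the infinitely many coefficients of the dressing operator as fields. We show that one field suffices and that no non-local terms are needed.

Let $v(t)$ be a formal power series. For formal parameters $z_i$ put
$$
D_i=\sum_{a\geq1}z_i^{a-1}\frac{\partial}{\partial t_a},\qquad z_{ij}=z_i-z_j,\qquad V=z_{12}z_{23}z_{31},
$$
$$
P_{ij}=1+z_{ij}^2D_iD_jv,\qquad S=\tfrac12VD_1D_2D_3v,\qquad R=\sqrt{P_{12}P_{23}P_{31}+S^2},
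$$
where $R=1$ at $z=0$. Define
\begin{equation}\label{FKP}
\mathcal F=\frac1V\left(2R-S\ln\frac{R+S}{R-S}+1-P_{12}-P_{23}-P_{31}\right)
=\sum_{a,b,c\geq1}\mathcal L_{abc}\,z_1^{a-1}z_2^{b-1}z_3^{c-1}.
\end{equation}

\begin{theorem}\label{T2}
The expression $\mathcal F$ is a skew-symmetric power series in $z_1,z_2,z_3$, and each $\mathcal L_{abc}$ is a polynomial in the second and third derivatives of $v$. The 3-form
$$
\Omega_{KP}=\sum_{a<b<c}\mathcal L_{abc}\,dt_a\wedge dt_b\wedge dt_c
$$
satisfies $\delta d\Omega_{KP}=0$ if and only if $e^v$ is a $\tau$-function of the KP hierarchy. In that case $d\Omega_{KP}=0$.
\end{theorem}

Section \ref{s:lag} derives the variation of (\ref{F}) and explains how to recover $\beta_{ij}$ from $u$. Theorem \ref{T1} is proved in Section \ref{s:multi}. Theorem \ref{T2} and its dispersionless version are proved in Section \ref{s:KP}.

\section{Scalar Lagrangian for arbitrary steps}\label{s:lag}

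Each $x^i$ ranges over an open interval of $\mathbb R$, or over an interval of $h_i\mathbb Z$ with at least two points. Functions are real, and smooth in the continuous variables. Every equation is imposed wherever its terms are defined.

\subsection{Principal minors}\label{s:minors}

The link between lattice $\tau$-functions and principal minors is well known, see e.g. \cite{KePe}. We need it for arbitrary steps. Put
$$
K_{ii}=\frac{\tr_i\tau}{\tau},\qquad g_i=\frac{T_i\tau}{\tau}=1+h_iK_{ii},\qquad K_{ij}=-g_i\beta_{ij}\quad(i\ne j),
$$
and let $K_J$ be the principal submatrix of $K$ with indices in $J$.

\begin{proposition}\label{P1}
Equations (\ref{Dar}), (\ref{pot}) are equivalent to
\begin{equation}\label{K}
\tr_kK_{ij}=-K_{ik}K_{kj}/g_k,\qquad i\neq k,\quad j\neq k.
\end{equation}
They imply $\tr_J\tau=\tau\det K_J$ for all $J$.
\end{proposition}

\noindent{\it Proof:} One has $\tr_kK_{ii}=-g_i\gamma_{ik}$ identically, so the case $i=j$ of (\ref{K}) is (\ref{pot}). Assume that it holds. The two equations (\ref{Dar}) for $\tr_k\beta_{ij}$ and $\tr_i\beta_{kj}$ form a linear system with determinant $1-h_ih_k\gamma_{ik}=T_kg_i/g_i>0$. Its solution is
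$$
(1-h_ih_k\gamma_{ik})\tr_k\beta_{ij}=\beta_{ik}\beta_{kj}+h_i\gamma_{ik}\beta_{ij},
$$
together with the same formula with $i$ and $k$ interchanged. Since $\tr_kg_i=-h_ig_i\gamma_{ik}$, this says $\tr_k(g_i\beta_{ij})=g_i\beta_{ik}\beta_{kj}$, which is (\ref{K}).

For $k\notin J$ the matrix $\tr_kK_J$ has rank at most one, so $\tr_k\det K_J=-g_k^{-1}K_{kJ}\,{\rm adj}(K_J)K_{Jk}$. Therefore
$$
\tr_k(\tau\det K_J)=\tau\big(K_{kk}\det K_J-K_{kJ}\,{\rm adj}(K_J)K_{Jk}\big)=\tau\det K_{J\cup\{k\}},
$$
and the last claim follows by induction. $\square$

\medskip
Every constant matrix $M$ gives a \emph{model solution}
\begin{equation}\label{model}
\tau=\det(1+XM),\qquad K=M(1+XM)^{-1},\qquad X={\rm diag}(x^i).
\end{equation}
Indeed, a change of $x^k$ alters $1+XM$ by a matrix of rank at most one. The formulas for the determinant and inverse of such a perturbation are exactly $\tr_k\tau=K_{kk}\tau$ and (\ref{K}). At the origin, $\tr_J\tau=\det M_J$.

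For $J=\{i,j,k\}$, Proposition \ref{P1} shows that $m_{ijk}$ and $m_{jik}$ are the roots of
\begin{equation}\label{quad}
m^2-\sigma_{ijk}\,m+\gamma_{ij}\gamma_{jk}\gamma_{ki}=0,
\end{equation}
where $\sigma_{ijk}$ is defined in terms of $u$ by
\begin{equation}\label{sigma}
\frac{\tr_{ijk}\tau}{\tau}=K_{ii}K_{jj}K_{kk}-\sum_{\rm cyc}K_{kk}\,g_ig_j\gamma_{ij}-g_ig_jg_k\,\sigma_{ijk}.
\end{equation}

A \emph{regular potential} is any function $u$ with $\gamma_{ij}>0$ and $\sigma_{ijk}>2\sqrt{\gamma_{ij}\gamma_{jk}\gamma_{ki}}$, together with a labelling of the two positive roots of (\ref{quad}) as $m_{ijk}$ and $m_{jik}$. The labelling is invariant under cyclic permutations of the indices. It is continuous in the continuous variables and under variations of $u$, but may change from one lattice cell to another. We say that $u$ \emph{comes from} a solution $\beta$ if (\ref{pot}) holds and $m_{ijk}=\beta_{ij}\beta_{jk}\beta_{ki}$. Small multiples of a generic $M$ with negative off-diagonal entries give examples on any bounded domain.

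By (\ref{thka}), every regular potential satisfies
\begin{equation}\label{cosh}
\sigma_{ijk}=2\sqrt{\gamma_{ij}\gamma_{jk}\gamma_{ki}}\,\cosh\theta_{ijk},\qquad \theta_{ijk}\neq0.
\end{equation}

\subsection{Variation of the density}

\begin{proposition}\label{P2}
For every regular potential,
\begin{equation}\label{dF}
\delta F_{ijk}=\theta_{ijk}\,\tr_{ijk}\delta u+\sum_{\rm cyc}\kappa_{ij}^k\,T_k\tr_{ij}\delta u .
\end{equation}
\end{proposition}

\noindent{\it Proof:} Take the indices $1,2,3$, and let $\vartheta(y)$ be the argument of $G$ in (\ref{F}). Write $f\simeq\tilde f$ if $\tr_Jf=\tr_J\tilde f$ at $y=0$ for all $J\subset\{1,2,3\}$. This relation is preserved by products and by composition with smooth functions.

We first show that, in this sense, $\tau$ agrees with a one-soliton $\tau$-function. This is the classical splitting of a generic $2\times2\times2$ array into two arrays of rank one. Put $m=m_{123}$ and $\bar m=m_{213}$. For cyclic $(i,j,k)$ put
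$$
p_k=K_{kk}+\frac{g_k\bar m}{\gamma_{ij}},\qquad q_k=K_{kk}+\frac{g_km}{\gamma_{ij}}.
$$
The linear functional $f\mapsto\big(mf(\bar m)-\bar mf(m)\big)/(m-\bar m)$ sends $1,s,s^2,s^3$ to $1,0,-m\bar m,-m\bar m\,\sigma_{123}$. Apply it to $f(s)=\prod_{k\in J}(K_{kk}+g_ks/\gamma_{ij})$. Using $m\bar m=\gamma_{12}\gamma_{23}\gamma_{31}$ and the definitions of $\gamma_{ij}$ and $\sigma_{123}$, we find
$$
\frac{\tr_J\tau}{\tau}=\frac{m\prod_{k\in J}p_k-\bar m\prod_{k\in J}q_k}{m-\bar m},\qquad J\subset\{1,2,3\}.
$$
Thus
$$
\tau(x+y)\simeq\tau(x)\,\frac{mE_p-\bar mE_q}{m-\bar m},\qquad E_p=\prod_k(1+h_kp_k)^{y_k/h_k},
$$
where a factor with $h_k=0$ means $e^{p_ky_k}$. Since $1+h_kp_k=g_k(1+h_k\bar m/\gamma_{ij})>0$, and similarly for $q_k$, we have $mE_p/(\bar mE_q)=e^{2\vartheta}$. Hence
$$
u(x+y)\simeq\ell(y)-\ln|\sinh\vartheta(y)|
$$
with $\ell$ affine in $y$. Varying this relation and multiplying by $\vartheta$ gives
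$$
\vartheta\,\delta u(x+y)\simeq\vartheta\,\delta\ell+\delta G(\vartheta).
$$
The polynomial $\vartheta\,\delta\ell$ has degree at most two, so $[\vartheta\,\delta\ell]_{123}=0$. Therefore $\delta F_{123}=[\vartheta\,\delta u(x+y)]_{123}$. This is (\ref{dF}), because $[y_kf]_{ijk}=T_k\tr_{ij}f(0)$. $\square$

\medskip
The adjoint of $\tr_i$ is $-T_i^{-1}\tr_i$. So, up to a shift, the Euler-Lagrange equation of $F_{123}$ is
\begin{equation}\label{EL}
\tr_{12}\kappa_{12}^3+\tr_{23}\kappa_{23}^1+\tr_{31}\kappa_{31}^2-\tr_{123}\theta_{123}=0.
\end{equation}

\subsection{Recovering the rotation coefficients}

\begin{proposition}\label{P3}
A regular potential comes from a positive solution of (\ref{Dar}) if and only if there are functions $\varphi_{ij}=-\varphi_{ji}$ such that
\begin{equation}\label{phi}
\varphi_{ij}+\varphi_{jk}+\varphi_{ki}=\theta_{ijk},\qquad \tr_k\varphi_{ij}=\kappa_{ij}^k .
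\end{equation}
\end{proposition}

\noindent{\it Proof:} We use phases as in \cite{XFP1}. Positive solutions of (\ref{pot}) are parametrised by $K_{ij}=-\sqrt{w_{ij}}\,e^{\varphi_{ij}}$, where $w_{ij}=g_ig_j\gamma_{ij}$. The first equation (\ref{phi}) says that $\beta_{ij}\beta_{jk}\beta_{ki}=m_{ijk}$. When it holds, equations (\ref{K}) for $K_{ij}$ and $K_{ji}$ read
$$
\tr_kK_{ij}=K_{ij}\,m_{jik}/\gamma_{ij},\qquad \tr_kK_{ji}=K_{ji}\,m_{ijk}/\gamma_{ij}.
$$
This pair is equivalent to one equation for the ratio $K_{ij}/K_{ji}$ and one for the product. The former is the second equation (\ref{phi}). The latter is
$$
\tr_kw_{ij}=w_{ij}(\sigma_{ijk}+h_k\gamma_{ik}\gamma_{jk})/\gamma_{ij},
$$
and it holds automatically. Indeed, it involves only the quantities $\tr_J\tau/\tau$, $J\subset\{i,j,k\}$, at one point $x$. These agree with those of the model solution with $M=K_{\{i,j,k\}}(x)$, for which the equation is true. $\square$

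\medskip
For distinct $i,j,k,l$ define
\begin{equation}\label{ABC}
\begin{gathered}
A_{ijkl}=\theta_{jkl}-\theta_{ikl}+\theta_{ijl}-\theta_{ijk},\qquad
B_{ij}^{kl}=\tr_k\kappa_{ij}^l-\tr_l\kappa_{ij}^k,\\
C_{ijk}^l=\kappa_{ij}^l+\kappa_{jk}^l+\kappa_{ki}^l-\tr_l\theta_{ijk}.
\end{gathered}
\end{equation}

\begin{proposition}\label{P4}
For $n=3$, system (\ref{phi}) is solvable if and only if (\ref{EL}) holds. For $n\geq4$, it is solvable if and only if all the expressions (\ref{ABC}) vanish.
\end{proposition}

\noindent{\it Proof:} Necessity follows by substitution. For sufficiency, the conditions $B=0$, which are void for $n=3$, let us choose $\psi_{ij}=-\psi_{ji}$ with $\tr_k\psi_{ij}=\kappa_{ij}^k$ for all $k\neq i,j$. Put $r_{ijk}=\theta_{ijk}-\psi_{ij}-\psi_{jk}-\psi_{ki}$. It is enough to write
\begin{equation}\label{zeta}
r_{ijk}=\zeta_{ij}+\zeta_{jk}+\zeta_{ki}
\end{equation}
with $\zeta_{ij}=-\zeta_{ji}$ depending only on $x^i,x^j$, since then $\varphi=\psi+\zeta$ solves (\ref{phi}). For $n=3$, equation (\ref{EL}) says $\tr_{123}r_{123}=0$, which gives (\ref{zeta}).

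Let $n\geq4$. By $C=0$, the function $r_{ijk}$ depends only on $x^i,x^j,x^k$. By $A=0$,
\begin{equation}\label{coc}
r_{ijk}=r_{lij}+r_{ljk}+r_{lki}.
\end{equation}
This holds for every $l$ if we set $r=0$ when indices repeat. Let $\pi_i$ be the operator that freezes $x^i$ at a base value, and let $\Pi_J=\prod_{i\in J}(1-\pi_i)\prod_{i\notin J}\pi_i$. The operators $\Pi_J$ sum to the identity, and $\Pi_Jf$ depends only on the variables in $J$. Moreover, $\Pi_Jr_{ijk}=0$ unless $J\subset\{i,j,k\}$. For each $J$ with $|J|\leq3$ choose $l(J)\notin J$, and put
$$
\zeta_{ij}=\sum_{|J|\leq3}\Pi_J\,r_{l(J)ij}.
$$
Only the sets $J\subset\{i,j\}$ contribute, so $\zeta_{ij}$ depends only on $x^i,x^j$. Applying $\Pi_J$ to (\ref{coc}) with $l=l(J)$ and summing over $J$ gives (\ref{zeta}). $\square$

\medskip
\noindent{\bf Remark 1.} The four scalar equations of \cite{XFP1} are obtained by eliminating the phases $\frac12\ln(\beta_{ij}/\beta_{ji})$. These differ from our $\varphi_{ij}$ by $\frac12\ln(g_i/g_j)$, which cancels in cyclic sums. Those equations are therefore the cases $h_i\in\{0,1\}$ of (\ref{EL}). If all steps vanish, (\ref{F}) becomes
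$$
F_{123}=\kappa_{23}^1\kappa_{31}^2\kappa_{12}^3\,G'''(\theta_{123})=L+\theta_{123}u_{123},\qquad L=m_{213}-m_{123},
$$
which is the density of \cite{XFP1}. For $s>0$ one has
$$
G(s)=\tfrac12{\rm Li}_2(e^{-2s})-s\ln(1-e^{-2s})-\tfrac12s^2-\tfrac{\pi^2}{12}.
$$
As soon as one variable is continuous, only derivatives of $G$ enter (\ref{F}). This explains why dilogarithms occur only in the fully discrete case.

\medskip
\noindent{\bf Remark 2.} It was also asked in \cite{XFP1} how to pass directly from Nijhoff's first-order density \cite{N1} to the continuous $F_{123}$. With signs adapted to (\ref{Dar}), that density is
$$
\tfrac12\sum_{\rm cyc}(\beta_{ji}\partial_k\beta_{ij}-\beta_{ij}\partial_k\beta_{ji})+m_{123}-m_{213}
=\sum_{\rm cyc}\gamma_{ij}\partial_k\varphi_{ij}+2\sqrt{\gamma_{12}\gamma_{23}\gamma_{31}}\,\sinh\theta .
$$
Here $\beta_{ij}=\sqrt{\gamma_{ij}}\,e^{\varphi_{ij}}$ with $\gamma_{ij},\varphi_{ij}$ independent fields, and $\theta=\varphi_{12}+\varphi_{23}+\varphi_{31}$. At fixed $\theta$, the two remaining phases are Lagrange multipliers. They impose $\partial_3\gamma_{12}=\partial_1\gamma_{23}=\partial_2\gamma_{31}$, that is, $\gamma_{ij}=u_{ij}$. Modulo a divergence the density is then $-\theta u_{123}+2\sqrt{u_{12}u_{23}u_{13}}\sinh\theta$. Its critical value with respect to $\theta$ is $-F_{123}$.

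\section{Lagrangian multiform of the Darboux system}\label{s:multi}

In this section we prove Theorem \ref{T1}.

\medskip
\noindent{\it Proof of (a):} Apply $\tr_l$ to (\ref{dF}), using $\tr_l(f\tilde f)=f\,\tr_l\tilde f+\tr_lf\;T_l\tilde f$, and take the alternating sum. This gives
\begin{equation}\label{domega}
\delta\omega_{1234}=A_{1234}\,\tr_{1234}\delta u+\sum C_{ijk}^l\,T_l\tr_{ijk}\delta u+\sum B_{ij}^{kl}\,T_kT_l\tr_{ij}\delta u .
\end{equation}
The sums run over the four triples $\{i,j,k\}$ and the six pairs $\{i,j\}$, with $(i,j,k,l)$ an even permutation of $(1,2,3,4)$. The eleven linear forms in $\delta u$ are triangular in the variables $\tr_J\delta u$, hence independent. So $\delta d\Omega=0$ is equivalent to the vanishing of all the expressions (\ref{ABC}). Propositions \ref{P3} and \ref{P4} now give (a). $\square$

\medskip
\noindent{\it Proof of (b):} Fix a point $x$ and the indices $1,2,3,4$. By \emph{cell data} we mean regular values of the sixteen quantities $\tr_J\tau(x)$, with a labelling of the roots on the three-dimensional faces of the elementary cell at $x$. Let $\mathcal Z$ be the set of cell data with $\delta\omega_{1234}=0$. By (\ref{phi}), the cell data of any regular model solution belong to $\mathcal Z$.

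Conversely, suppose only that $A_{1234}=C_{123}^4=0$, and normalise $\tau(x)=1$. Since $A_{1234}=0$, the numbers $\varphi_{ij}=\theta_{ij4}$, $\varphi_{i4}=0$ $(i,j\leq3)$ satisfy the first equation (\ref{phi}) at $x$ for all four triples. Put
$$
M_{ii}=\tr_i\tau,\qquad M_{ij}=-\sqrt{w_{ij}}\,e^{\varphi_{ij}}.
$$
Then $\tr_J\tau=\det M_J$ for $|J|\leq3$. At the origin, the model solution of $M$ has the same $\theta_{ijk}$ and $\kappa_{ij}^k$ as the given data. The model satisfies $C_{123}^4=0$, with $\theta_{123}$ the cyclic sum of its phases. Hence it also has the same value of $\tr_4\theta_{123}$.

By (\ref{sigma}) and (\ref{cosh}), $\tr_{123}\tau$ is a fixed function of $\theta_{123}$ and of the $\tr_J\tau$ with $J\subsetneq\{1,2,3\}$. Applying $\tr_4$, we conclude that $\tr_{1234}\tau=\det M$. So all sixteen values agree with those of the model.

If the other three expressions $C$ vanish too, then all the values $T_l\theta_{ijk}$ agree, and so do the labellings. Thus, up to a factor in $\tau$, the set $\mathcal Z$ consists exactly of the cell data of regular model solutions. Near a point of $\mathcal Z$ the labellings agree by continuity, so $\mathcal Z$ is locally given by the two equations
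\begin{equation}\label{two}
A_{1234}=0,\qquad C_{123}^4=0.
\end{equation}

Finally, (\ref{sigma}) and (\ref{cosh}) give $\partial\theta_{123}/\partial(\tr_{123}\tau)\neq0$. Hence $A_{1234}$, which does not involve $\tr_{1234}\tau$, has nonzero derivative in $\tr_{123}\tau$. Likewise $C_{123}^4$ has nonzero derivative in $\tr_{1234}\tau$. The differentials of the two functions (\ref{two}) are therefore independent. $\square$

\medskip
\noindent{\it Proof of (c):} As usual in this theory, $\omega_{1234}$ is locally constant on the manifold $\mathcal Z$ of its critical points. We must show that the constant is zero.

Let $\mathcal M$ be the set of real $4\times4$ matrices such that, for all $i\neq j$,
$$
M_{ij}<0,\qquad g_i=1+h_iM_{ii}>0,\qquad g_ig_j>h_ih_jM_{ij}M_{ji}.
$$
It contains the matrices constructed in (b). It is convex in the coordinates $\ln(-M_{ij})$ and $\ln g_i$, where $M_{ii}$ replaces $\ln g_i$ if $h_i=0$. In particular, it is connected.

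For $M\in\mathcal M$, the model $\tau$ is positive at the vertices of the cell that are at most two steps from the origin. By (\ref{K}), $K_{ij}$ stays negative under steps in the two complementary directions $k,l$. So the values at the origin of $\varphi_{ij}=\frac12\ln(K_{ij}/K_{ji})$, $\tr_k\varphi_{ij}$ and $\tr_{kl}\varphi_{ij}$ are analytic functions on $\mathcal M$. Define $\theta$ and $\kappa$ by (\ref{phi}) and substitute them in (\ref{F}). Since $G$ is analytic on $\mathbb R$, this makes $\omega_{1234}$ an analytic function on all of $\mathcal M$.

This function is constant near any $M$ with regular cell data, so it is constant on $\mathcal M$. If $M$ is symmetric, then so is $K$ in (\ref{model}), all phases vanish, and $\omega_{1234}=0$. Hence $\omega_{1234}=0$ on $\mathcal Z$.

The Hessian vanishes on the tangent space of $\mathcal Z$, so its rank is at most two. By (\ref{domega}), the two functions (\ref{two}) are linear combinations of first derivatives of $\omega_{1234}$. Their differentials are independent, so the rank is exactly two. $\square$

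\medskip
By Taylor's formula, near $\mathcal Z$ the function $\omega_{1234}$ is a nondegenerate quadratic form in $A_{1234}$ and $C_{123}^4$ with smooth coefficients. This is a double zero expansion in the sense of \cite{N2, RV}. When all four variables are discrete, $\omega_{1234}=0$ is a relation between 64 values of the dilogarithmic function $G$, valid for every matrix in $\mathcal M$.

\section{Scalar Lagrangian multiform of the KP hierarchy}\label{s:KP}

The relation between the Darboux system and the KP hierarchy in Miwa variables \cite{N1} suggests substituting $u_{ij}=-P_{ij}/z_{ij}^2$ and $u_{123}=-D_1D_2D_3v$ into the continuous density. Up to constant and linear terms, the result is (\ref{FKP}). The proof below does not rely on this substitution.

In this section $\tau=e^v$ and $v_{ab}=\partial^2v/\partial t_a\partial t_b$, etc. Indices of $P,\theta,\kappa,\varphi,\chi$ refer to the parameters $z_i$, and the index $0$ stands for $z_0=0$. Put
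\begin{equation}\label{thkaKP}
\theta_{123}=\frac12\ln\frac{R+S}{R-S},\qquad
\kappa_{12}^3=c_{12}^3\left(1-\frac R{P_{12}}\right),\qquad
c_{12}^3=\frac{z_{12}}{z_{23}z_{31}}.
\end{equation}
Since $R=P_{12}$ at $z_3=z_1$ and at $z_3=z_2$, the expression $\kappa_{12}^3$ is a power series. We use (\ref{phi}) and (\ref{ABC}) with these $\theta,\kappa$ and with $D_i$ in place of $\tr_i$.

We need two standard facts \cite{TT}. Let $[z]=(z,z^2/2,z^3/3,\dots)$ and
\begin{equation}\label{chi}
\chi_{ij}=\tau(t+[z_i]-[z_j])/\tau(t).
\end{equation}
First, every KP $\tau$-function satisfies the Fay identity
$$
(1-\rho)\,\frac{\tau(t+[z_1]-[z_2]+[z_3]-[z_4])}{\tau(t)}=\chi_{12}\chi_{34}-\rho\,\chi_{14}\chi_{32},
\qquad \rho=\frac{z_{12}z_{34}}{z_{14}z_{32}}.
$$
Its term of first order in $z_{34}$ is
\begin{equation}\label{Fay}
D_3\chi_{12}=c_{12}^3(\chi_{12}-\chi_{13}\chi_{32}).
\end{equation}
Second, the case $z_3=0$ of (\ref{Fay}), with $\chi$ given by (\ref{chi}), is the differential Fay identity, which is equivalent to the KP hierarchy.

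\begin{proposition}\label{P5}
The series $e^v$ is a KP $\tau$-function if and only if (\ref{phi}) has a power series solution $\varphi_{12}=\varphi(t;z_1,z_2)=-\varphi_{21}$.
\end{proposition}

\noindent{\it Proof:} Consider power series $\chi_{12}=\chi(t;z_1,z_2)$, not assumed to be of the form (\ref{chi}), such that
\begin{equation}\label{norm}
\chi_{11}=1,\qquad \chi_{12}\chi_{21}=P_{12}.
\end{equation}
They are parametrised by $\chi_{12}=\sqrt{P_{12}}\,e^{\varphi_{12}}$ with $\varphi$ skew-symmetric. Put $\mu=\chi_{12}\chi_{23}\chi_{31}$ and $\nu=\chi_{21}\chi_{13}\chi_{32}$. Equations (\ref{Fay}) for $\chi_{12}$ and $\chi_{21}$ become
$$
D_3\ln\chi_{12}=c_{12}^3(1-\nu/P_{12}),\qquad D_3\ln\chi_{21}=-c_{12}^3(1-\mu/P_{12}).
$$
Their sum says $\mu-\nu=2S$. Since $\mu\nu=R^2-S^2$ and $\mu=\nu=1$ at $z=0$, this means $\mu=R+S$ and $\nu=R-S$, which is the first equation (\ref{phi}). Their difference is then the second equation (\ref{phi}). It remains to show that (\ref{Fay}), (\ref{norm}) have a solution exactly when $e^v$ is a KP $\tau$-function.

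For a solution of (\ref{Fay}) with $\chi_{11}=1$, put $\alpha(z_1)=\partial_{z_1}\chi_{12}|_{z_2=z_1}$. Dividing (\ref{Fay}) by $z_{12}$ and setting $z_2=z_1$ gives
\begin{equation}\label{diag}
\chi_{13}\chi_{31}=1+z_{13}^2D_3\alpha(z_1).
\end{equation}
If $\tau$ is a KP $\tau$-function, then (\ref{chi}) solves (\ref{Fay}) and has $\alpha(z_1)=D_1v$. So (\ref{norm}) holds.

Conversely, let $\chi$ solve (\ref{Fay}) and (\ref{norm}). By (\ref{diag}), $\alpha(z_1)-D_1v$ does not depend on $t$. We make it zero by multiplying $\chi_{12}$ by a suitable factor $f(z_1)/f(z_2)$, which preserves (\ref{Fay}) and (\ref{norm}). The limit $z_3\to z_1$ of (\ref{Fay}) is now
$$
D_1\chi_{12}=\partial_{z_1}\chi_{12}-\chi_{12}D_1v .
$$
Thus $\Psi=\tau\chi_{12}$ satisfies $\partial_{z_1}\Psi=D_1\Psi$, so $\Psi(t-[z_1];z_1,z_2)$ does not depend on $z_1$. Setting $z_1=z_2$ shows that it equals $\tau(t-[z_2])$. Hence $\chi$ is given by (\ref{chi}), and $\tau$ satisfies the differential Fay identity. $\square$

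\medskip
For KP $\tau$-functions, the relations $\chi_{12}\chi_{21}=P_{12}$ and $\mu-\nu=2S$ are known determinantal formulas, cf. \cite{BE, N2}.

\medskip
\noindent{\it Proof of Theorem \ref{T2}:} The series $P_{ij}-1$ and $S$ vanish at $z=0$. So the bracket in (\ref{FKP}) is a symmetric power series whose coefficients are polynomials in the $v_{ab}$ and $v_{abc}$. At $z_1=z_2$ we have $S=0$, $P_{12}=1$ and $R=P_{23}=P_{31}$, so the bracket vanishes. It is therefore divisible by $V$, which proves the first assertion.

The derivatives of the bracket with respect to $S$ and $P_{12}$ are $-2\theta_{123}$ and $R/P_{12}-1$. Hence
$$
-\delta\mathcal F=\theta_{123}\,D_1D_2D_3\delta v+\sum_{\rm cyc}\kappa_{ij}^k\,D_iD_j\delta v .
$$
The coefficients $\omega_{abcd}$ of $d\Omega_{KP}$ are generated by $D_1\mathcal F_{234}-D_2\mathcal F_{134}+D_3\mathcal F_{124}-D_4\mathcal F_{123}$, where $\mathcal F_{ijk}=\mathcal F(z_i,z_j,z_k)$. The variation of this series is given by (\ref{domega}) with $\tr_i=D_i$, $T_i=1$ and $\delta u=-\delta v$. So $A=B=C=0$ implies $\delta d\Omega_{KP}=0$.

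For the converse, take $\delta v=\exp(\xi_1t_1+\dots+\xi_4t_4)$. Then $D_i$ acts on $\delta v$ as multiplication by $\eta_i=\sum_{a\leq4}\xi_az_i^{a-1}$. The Vandermonde determinant is nonzero, so $\eta_1,\dots,\eta_4$ are independent variables over the field of fractions of the ring of series in $t,z$. The expressions $A,B,C$ multiply distinct monomials in $\eta$, and therefore they all vanish.

Next, $A=B=C=0$ is equivalent to the solvability of (\ref{phi}). Necessity is clear. For sufficiency, $B_{10}^{34}=0$ and the formal Poincar\'e lemma give a series $\lambda(t;z)$ with $D_3\lambda(z_1)=\kappa_{10}^3$. Put
$$
\varphi_{12}=\theta_{120}+\lambda(z_1)-\lambda(z_2).
$$
The two equations (\ref{phi}) are then $A_{1230}=0$ and $C_{120}^3=0$. By Proposition \ref{P5}, $\delta d\Omega_{KP}=0$ is thus equivalent to the KP hierarchy.

Finally, give $\partial/\partial t_a$ weight $a$ and $z_i$ weight $-1$. Then $P_{ij}$ and $S$ have weight zero, so $\omega_{abcd}$ is a homogeneous polynomial of weight $a+b+c+d>0$ in the derivatives of $v$. By Euler's identity, it vanishes wherever all its partial derivatives do. $\square$

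\medskip
The terms of lowest order in (\ref{FKP}) are $V\big(\mathcal L_{123}+(z_1+z_2+z_3)\mathcal L_{124}\big)$, where
\begin{align*}
\mathcal L_{123}&=v_{11}^3-v_{11}v_{13}+v_{11}v_{22}-\tfrac14v_{12}^2-\tfrac14v_{111}^2,\\
\mathcal L_{124}&=2v_{11}^2v_{12}-v_{11}v_{14}+v_{11}v_{23}-v_{12}v_{13}+\tfrac12v_{12}v_{22}-\tfrac12v_{111}v_{112}.
\end{align*}
The ordinary Euler-Lagrange equation of $\mathcal L_{123}$ is the second $t_1$-derivative of the KP equation $v_{1111}+6v_{11}^2+3v_{22}-4v_{13}=0$. By Theorem \ref{T2}, the multiform yields this equation itself.

\medskip
\noindent{\bf Dispersionless limit.} Setting $S=0$ in (\ref{FKP}) gives
$$
\mathcal F^0=\frac1V\left(2\sqrt{P_{12}P_{23}P_{31}}+1-P_{12}-P_{23}-P_{31}\right).
$$
It generates a 3-form $\Omega^0$ whose coefficients are polynomials in the $v_{ab}$. Put $\nabla_i=\sum_a a^{-1}z_i^a\,\partial/\partial t_a$ and $p_i=p(z_i)=z_i^{-1}-\nabla_iv_1$. The dispersionless KP hierarchy in Hirota form is \cite{TT}
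\begin{equation}\label{dKP}
\nabla_1\nabla_2v=\ln\frac{p_1-p_2}{z_1^{-1}-z_2^{-1}}.
\end{equation}

\begin{proposition}
The equations $\delta d\Omega^0=0$ are equivalent to (\ref{dKP}), and they imply $d\Omega^0=0$.
\end{proposition}

\noindent{\it Proof:} As above, $\delta d\Omega^0=0$ implies closure and is equivalent to $B=C=0$, where now
$$
\theta=0,\qquad \kappa_{12}^3=c_{12}^3\left(1-\sqrt{P_{13}P_{23}/P_{12}}\right).
$$
Both sides of (\ref{dKP}) vanish at $z_1=0$ and at $z_2=0$. So (\ref{dKP}) is equivalent to its mixed derivative in $z_1,z_2$, which is
\begin{equation}\label{dKP2}
P_{12}=\frac{z_{12}^2\,p_1'p_2'}{(p_1-p_2)^2}.
\end{equation}
If these equations hold, then
$$
\kappa_{12}^3=\frac{p_3'(p_1-p_2)}{(p_1-p_3)(p_2-p_3)}-\frac{z_{12}}{z_{13}z_{23}}=D_3(\nabla_1-\nabla_2)v,
$$
and $B=C=0$ follows. Conversely, $C_{123}^0=0$ gives $\kappa_{12}^0=f(z_1)-f(z_2)$ for some series $f$. The limit $z_2\to z_1$ gives $f'(z_1)=(P_{10}-1)/z_1^2=D_1v_1$. Hence
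$$
\frac{z_{12}}{z_1z_2}\sqrt{P_{10}P_{20}/P_{12}}=p_2-p_1.
$$
Squaring and using $P_{i0}=-z_i^2p_i'$, we obtain (\ref{dKP2}). $\square$

\section{Concluding remarks}

\begin{itemize}
\item Theorem \ref{T1} is proved for regular real potentials. For complex potentials, the logarithms in (\ref{thka}) and the function $G$ are multivalued. A global statement would have to keep track of their branches, and we have not done this.

\item The symmetric reduction $m_{ijk}=m_{jik}$ lies on the boundary of the regular domain. There $\Omega$ vanishes and the roots of (\ref{quad}) are not smooth functions of $u$. Theorem \ref{T1} therefore gives no variational principle for this reduction by itself.

\item It would be useful to relate $\Omega_{KP}$ directly to the pseudo-differential multiform of \cite{SNC2}, and to extend (\ref{FKP}) to the multi-component KP hierarchy.
\end{itemize}

\end{document}
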